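\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\usepackage[margin=1in]{geometry}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}
\newtheorem{question}[lemma]{Question}
\numberwithin{equation}{section}

\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\Bs}{\mathrm{Bs}}
\newcommand{\ext}{\mathrm{ext}}
\newcommand{\num}{\mathrm{num}}
\let\cal\mathcal
\let\bb\mathbb

\title{Numerical base loci and extensions of vector bundles}
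\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a vector bundle is positive on the curves through a point precisely when its twisted symmetric powers are iterated extensions of sheaves generated at that point. This describes almost nef bundles in terms of sections. On every projective variety of dimension at least two we also construct an extension of a V-big bundle by an ample bundle that is not V-pseudo-effective, and we deduce that Kodaira's lemma fails in higher rank.
\end{abstract}

\maketitle

\section{Introduction}

The positivity of a line bundle on a complex projective variety $X$ can be measured by the sections of its powers or by its degrees on curves. The two measurements agree for nefness by a theorem of Kleiman, and for pseudo-effectivity by \cite{BDPP}. They do not agree for base loci, or for the pseudo-effectivity of bundles of higher rank. We show that the whole difference comes from extensions.

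Fix a very ample line bundle $A$. The augmented and diminished base loci of a vector bundle $E$ are
\begin{equation}\label{eq:B}
\bb B_+(E)=\bigcap_{q\geq1}\bigcap_{m\geq1}\Bs(S^{mq}E\otimes A^{-m})
\quad\text{and}\quad
\bb B_-(E)=\bigcup_{q\geq1}\bigcap_{m\geq1}\Bs(S^{mq}E\otimes A^{m}),
\end{equation}
where $\Bs$ is the set of points at which global sections fail to generate. See \cite{BKKMSU} and \cite[\S2.2]{FR}. The bundle is \emph{V-big} if $\bb B_+(E)\neq X$, and \emph{V-psef} if $\bb B_-(E)\neq X$. Each notion has a counterpart defined by curves. Following \cite{DPS}, call $E$ \emph{almost nef} if it is nef on every curve not contained in some countable union of proper subvarieties. Following \cite{Miyaoka}, call $E$ \emph{almost everywhere ample} if for some $\varepsilon>0$ the twist $E\langle-\varepsilon A\rangle$ is nef on every curve not contained in some proper closed subset.

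Demailly, Peternell, and Schneider \cite[\S6]{DPS} asked whether almost nef bundles are V-psef. The problem reappears in \cite{BDPP} and \cite{BKKMSU}. Fulger and Ray \cite{FR} found that the base loci of an extension can be larger than the union of those of its two ends, and asked whether V-positivity is preserved by extensions. An example of Ejiri, Fujino, and Iwai \cite{EFI} answers both questions negatively. It leaves the problem of saying what positivity on curves does imply about sections.

Say that a coherent sheaf is \emph{generated up to extension} at $x$ if it has a finite filtration by coherent subsheaves whose graded pieces are generated by global sections at $x$. Our first result is the following criterion.

\begin{theorem}[\ref{thm:main}, \ref{cor:loci}]\label{thm:A}
Let $E$ be a vector bundle on a complex projective variety $X$ and let $x\in X$. The following are equivalent:
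\begin{enumerate}
\item There exists $\varepsilon>0$ such that $E\langle-\varepsilon A\rangle$ is nef on every curve through $x$.
\item For some $m\geq1$, the bundle $S^mE\otimes A^{-1}$ is generated up to extension at $x$.
\item For every coherent sheaf $G$ and all $m\gg0$, the sheaf $S^mE\otimes G$ is generated up to extension at $x$.
\end{enumerate}
Similarly, $E$ is nef on every curve through $x$ if and only if for every $q\geq1$ there exists $m\geq1$ such that $S^{mq}E\otimes A^m$ is generated up to extension at $x$.
\end{theorem}

\noindent The singularities of $X$ are arbitrary, and the proof applies to every coherent sheaf $E$. The result appears to be new already in rank one, where \cite[\S6]{BDPP} observe that $\bb B_-$ can be larger than the union of the negative curves. In \cite{BDPP} and \cite{Lehmann} this is repaired by using curves on birational models. We keep the curves on $X$ and find which base locus they compute. It is the largest one that is subadditive in exact sequences (Corollary \ref{cor:universal}). The proof applies the duality theorem of \cite{BDPP} on subvarieties of $\bb P(E)$ and assembles the resulting sections by d\'evissage. This kind of induction is familiar from the Nakai--Moishezon criterion and its arithmetic analogue \cite{Zhang}.
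\smallskip

At a general point we obtain a positive splitting principle. It is a corrected form of the statement proposed in \cite{DPS}.

\begin{theorem}[\ref{cor:splitting}]\label{thm:B}
Let $E$ be a vector bundle on a complex projective variety $X$.
\begin{enumerate}
\item $E$ is almost everywhere ample if and only if there exist $m\geq1$ and a projective birational morphism $f:X'\to X$ such that $f^*S^mE$ is an iterated extension of big line bundles.
\item $E$ is almost nef if and only if for every $q\geq1$ there exist such $m$ and $f$ for which $f^*(S^{mq}E\otimes A^m)$ is an iterated extension of effective line bundles.
\end{enumerate}
\end{theorem}

\noindent One cannot take $m=1$ in (1), even if $E$ is V-big and $f$ is allowed to be generically finite (Remark \ref{rmk:powers}).
\smallskip

Finally we return to the question of \cite{FR}. In the example of \cite{EFI} the subbundle is big and the quotient is ample. In the other order, \cite{EFI} prove that an extension with ample subbundle and big quotient \emph{of rank one} is V-big. We show that the restriction on the rank cannot be removed.

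\begin{theorem}[\ref{cor:extension}, \ref{cor:kodaira}]\label{thm:C}
On every complex projective variety $X$ of dimension $n\geq2$ there is an exact sequence of vector bundles $0\to E'\to E\to E''\to0$ such that
\begin{enumerate}
\item $E'$ is ample and $E''$ is V-big of rank $n$, but $E$ is not V-psef;
\item $\Hom(N,g^*E'')=0$ for every surjective morphism $g:Z\to X$ from a projective variety and every nef vector bundle $N$ on $Z$.
\end{enumerate}
\end{theorem}

\noindent By Kodaira's lemma a big line bundle contains an ample subsheaf after a finite cover. Part (2) says that no such statement holds for V-big bundles. The quotient $E''$ is made from the logarithmic cotangent bundle of a hyperplane arrangement, whose positivity was studied by Noguchi and by Darondeau--Rousseau \cite{DR}. We pull it back by a map of high degree and twist down, as Gieseker \cite{Gieseker} did to construct ample bundles. The new step is to choose an extension whose dual becomes nef after a small twist.

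We do not address the other question raised in \cite{FR}, whether diminished base loci are closed.

\section{Numerical base loci}

\subsection{Preliminaries}
We work over $\bb C$. Varieties and curves are integral, and points are closed. Let $X$ be a projective variety with a very ample line bundle $A$. For a coherent sheaf $E$, let $\pi:\bb P(E)=\Proj\Sym E\to X$ be the projection and put $\xi\coloneqq c_1(\cal O_{\bb P(E)}(1))$. We use that nefness of vector bundles is preserved by pullbacks, quotients, extensions, and symmetric powers, and that the tensor product of a nef bundle and an ample line bundle is ample \cite[\S6.2]{L2}. The loci \eqref{eq:B} can be computed with any ample line bundle in place of $A$.

\begin{definition}
Let $\Bs^{\ext}(E)$ be the set of points at which $E$ is not generated up to extension. Define $\bb B^{\ext}_\pm(E)$ by replacing $\Bs$ with $\Bs^{\ext}$ in \eqref{eq:B}.
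\end{definition}

\noindent A filtration that works at one point works in a neighborhood of it, so $\Bs^{\ext}(E)$ is closed.

\begin{definition}
For a coherent sheaf $E$ and $x\in X$ put
\[\mu(E;x)\coloneqq\inf\frac{\deg Q}{\deg\nu^*A}.\]
The infimum is over the nonconstant morphisms $\nu:C\to X$ from smooth projective curves with $x\in\nu(C)$, and the line bundles $Q$ on $C$ that receive a nonzero map $\nu^*E\to Q$. It is $+\infty$ if there are none. The \textbf{numerical base loci} of $E$ are
\[\bb B_+^{\num}(E)\coloneqq\{x\mid\mu(E;x)\leq0\}\quad\text{and}\quad\bb B_-^{\num}(E)\coloneqq\{x\mid\mu(E;x)<0\}.\]
\end{definition}

\noindent If $E$ is a vector bundle, then by the Barton--Kleiman criterion $\mu(E;x)\geq t$ means that $E\langle-tA\rangle$ is nef on every curve through $x$. Thus $\bb B_-^{\num}(E)$ is the union of the curves on which $E$ is not nef.

\begin{lemma}\label{lem:easy}
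Let $x\in X$, $m\geq1$, and $t\in\bb Z$.
\begin{enumerate}
\item $\mu(E\otimes A^t;x)=\mu(E;x)+t$ and $\mu(S^mE;x)\leq m\,\mu(E;x)$.
\item If $0\to E'\to E\to E''\to0$ is exact, then $\mu(E;x)\geq\min\{\mu(E';x),\mu(E'';x)\}$.
\item If $S^mE\otimes A^{-t}$ is generated up to extension at $x$, then $\mu(E;x)\geq t/m$.
\end{enumerate}
\end{lemma}
\begin{proof}
The equality in (1) is clear. The inequality holds because a nonzero map $\nu^*E\to Q$ induces a nonzero map $\nu^*S^mE\to Q^m$. For (2), a nonzero map $\nu^*E\to Q$ is either nonzero on $\nu^*E'$ or factors through $\nu^*E''$.

If a sheaf $F$ is generated at $x\in\nu(C)$, then it is generated at the generic point of $\nu(C)$. A nonzero map $\nu^*F\to Q$ then produces a nonzero section of $Q$. Hence $\mu(F;x)\geq0$. Together with (1) and (2), this gives (3).
\end{proof}

\begin{example}
We revisit an example of \cite[\S2.4]{FR}. Blow up a point of $\bb P^2$ and then a point of the exceptional curve. Let $L$ be the pullback of a line, $F_1$ the resulting $(-2)$-curve, and $F_2$ the last exceptional curve. For $D=L+F_1+F_2$ we have $\bb B_-(D)=F_1\cup F_2$, although $F_1$ is the only $D$-negative curve. The sequence
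\[0\to\cal O(L+F_1)\to\cal O(D)\to\cal O_{F_2}\to0\]
shows that $\cal O(D)$ is generated up to extension away from $F_1$.\qed
\end{example}

\subsection{Curves through a point}
We use the duality theorem of \cite{BDPP} in the form of \cite[Theorem 11.4.15]{L2}. If $Z$ is a projective variety of dimension $e\geq1$ and $\alpha\in N^1(Z)_{\bb R}$ is not pseudo-effective, then there exist a projective birational morphism $f:Z'\to Z$ and ample divisors $H_1,\ldots,H_{e-1}$ on $Z'$ with $(f^*\alpha\cdot H_1\cdots H_{e-1})<0$.

\begin{lemma}\label{lem:pointed}
Let $z$ be any point of a projective variety $Z$ of positive dimension. If $\alpha\in N^1(Z)_{\bb R}$ has nonnegative degree on every curve through $z$, then $\alpha$ is pseudo-effective.
\end{lemma}
\begin{proof}
Suppose not. Take $f$ and $H_i$ as above, and choose $z'\in f^{-1}(z)$.

Let $Y\ni z'$ be a subvariety of $Z'$ of dimension at least two and let $H$ be ample. For $a\gg0$, the members of $|aH|_Y|$ through $z'$ define an embedding of $Y\setminus\{z'\}$. By Bertini's theorem a general one is irreducible away from $z'$. It has pure dimension $\dim Y-1\geq1$, so it is irreducible.

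Applying this successively to $H_1,\ldots,H_{e-1}$ gives a curve $C'\ni z'$ whose class is a positive multiple of $H_1\cdots H_{e-1}$. Then $(f^*\alpha\cdot C')<0$, so $f(C')$ is an $\alpha$-negative curve through $z$. This is a contradiction.
\end{proof}

\begin{lemma}\label{lem:section}
Let $\theta\in\bb R$ and let $Z\subseteq\bb P(E)$ be a subvariety. Assume that $\mu(E;x)>\theta$ for some $x\in\pi(Z)$. Then there exist integers $p\geq1$ and $b>\theta p$ such that $H^0(Z,\cal O_Z(p)\otimes\pi^*A^{-b})\neq0$. We may take $p$ arbitrarily large.
\end{lemma}
\begin{proof}
This is clear if $Z$ is a point. Otherwise choose $z\in Z$ over $x$ and a real number $\theta'$ with $\theta<\theta'<\mu(E;x)$. The class $\xi-\theta'\pi^*A$ is positive on every curve through $z$. For curves contracted by $\pi$ this holds because $\xi$ is $\pi$-ample, and for the others it follows from the definition of $\mu$. By Lemma \ref{lem:pointed} the class is pseudo-effective on $Z$.

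Choose $c>-\theta$ such that $\xi+c\pi^*A$ is ample, and a rational number $b/p\in(\theta,\theta')$. Then $\xi-\frac bp\pi^*A$ is a positive combination of these two classes, so it is big on $Z$. Replace $(p,b)$ by a sufficiently divisible multiple.
\end{proof}

\subsection{Base loci via filtrations}
The sections in Lemma \ref{lem:section} need not lift from $Z$ to $\bb P(E)$. We use them to build a filtration instead.

\begin{theorem}\label{thm:main}
Let $E$ be a coherent sheaf on $X$, let $\theta\in\bb R$, and put $B_\theta\coloneqq\{x\mid\mu(E;x)\leq\theta\}$. There exist $\delta>0$ and $c\geq0$ with the following property. For all integers $m\geq0$ and $t\leq(\theta+\delta)m-c$, the sheaf $S^mE\otimes A^{-t}$ has a finite filtration in which every graded piece is globally generated or has support contained in $B_\theta$.
\end{theorem}
\begin{proof}
Let $\cal T$ be the class of coherent sheaves that have such a filtration. It is closed under extensions. It is also closed under quotients, as we see by taking the image of a filtration.

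Put $\cal S\coloneqq\Sym E$. By a \emph{module} we mean a quasi-coherent graded $\cal S$-module $\cal M=\bigoplus_{m\geq0}\cal M_m$ of finite type. Call $\cal M$ \emph{good} if there exist $\delta>0$ and $c\geq0$ such that
\begin{equation}\label{eq:good}
\cal M_m\otimes A^{-t}\in\cal T\quad\text{whenever }m\geq0\text{ and }t\leq(\theta+\delta)m-c.
\end{equation}
Condition \eqref{eq:good} persists when we decrease $\delta$ or increase $c$. Hence goodness is preserved by quotients, extensions, shifts of the grading, and twists by powers of $A$. We must show that $\cal S$ is good.

Suppose it is not. By noetherianity there is a homogeneous ideal $\cal J\subseteq\cal S$ that is maximal among those for which $\cal R\coloneqq\cal S/\cal J$ is not good. Then $\cal R/\cal I$ is good for every nonzero homogeneous ideal $\cal I\subseteq\cal R$. So is every $\cal R/\cal I$-module, being a quotient of a finite direct sum of shifts of the modules $(\cal R/\cal I)\otimes A^{-j}$.
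\smallskip

\noindent\textit{The scheme $\Spec\cal R$ is integral.}
Suppose that $\cal I\cal I'=0$ for nonzero homogeneous ideals of $\cal R$. Then $\cal I$ is an $\cal R/\cal I'$-module. Both $\cal I$ and $\cal R/\cal I$ are good, hence so is $\cal R$, a contradiction. The nilradical of $\cal R$ is homogeneous and nilpotent, so it is zero. The ideals of the irreducible components of $\Spec\cal R$ are homogeneous and have product zero, so one of them is zero.

If $\cal R_1=0$, then $\cal R=\cal R_0$ is a quotient of $\cal O_X$ and is good with $c=0$. Thus $\cal R_1\neq0$, and $Z\coloneqq\Proj\cal R$ is a subvariety of $\bb P(E)$. The maps $\cal R_m\to\pi_*\cal O_Z(m)$ are injective for all $m$ and bijective for $m\gg0$.
\smallskip

\noindent\textit{Dividing by a section.}
If $\pi(Z)\subseteq B_\theta$, then every $\cal R_m$ is supported in $B_\theta$ and $\cal R$ is good. Otherwise Lemma \ref{lem:section} gives a nonzero section $s\in H^0(X,\cal R_p\otimes A^{-b})$ with $p\geq1$ and $b>\theta p$. Let $\cal R'$ be the quotient of $\cal R$ by the ideal generated by the image of $s:A^b\to\cal R_p$. This ideal is nonzero, so $\cal R'$ satisfies \eqref{eq:good} for some $\delta$ and $c$. Decrease $\delta$ so that $b\geq(\theta+\delta)p$.

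We prove by induction on $m$ that $\cal R$ satisfies \eqref{eq:good} with the same constants. Let $t\leq(\theta+\delta)m-c$ and consider the exact sequence
\[\cal R_{m-p}\otimes A^{-(t-b)}\xrightarrow{\ s\ }\cal R_m\otimes A^{-t}\to\cal R'_m\otimes A^{-t}\to0.\]
The term on the right is in $\cal T$. The term on the left is zero if $m<p$. If $m\geq p$, then it is in $\cal T$ by induction, because $t-b\leq(\theta+\delta)(m-p)-c$. Therefore the middle term is in $\cal T$. This shows that $\cal R$ is good, a contradiction.
\end{proof}

\begin{corollary}\label{cor:loci}
Let $E$ be a coherent sheaf on $X$.
\begin{enumerate}
\item $\Bs^{\ext}(S^mE\otimes G)\subseteq\bb B_+^{\num}(E)$ for every coherent sheaf $G$ and all $m\gg0$.
\item $\bb B^{\ext}_\pm(E)=\bb B^{\num}_\pm(E)$.
\item The sets $B_\theta$ are closed. In particular $\bb B_+^{\num}(E)$ is closed, and $\bb B_-^{\num}(E)$ is a countable union of closed sets.
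\item For every $x\in X$,
\[\mu(E;x)=\lim_{m\to\infty}\frac1m\sup\bigl\{t\in\bb Z\ \mid\ x\notin\Bs^{\ext}(S^mE\otimes A^{-t})\bigr\}.\]
\end{enumerate}
\end{corollary}
\begin{proof}
A sheaf is generated at every point outside its support. Thus Theorem \ref{thm:main} gives
\begin{equation}\label{eq:inclusion}
\Bs^{\ext}(S^mE\otimes A^{-t})\subseteq B_\theta\quad\text{for }t\leq(\theta+\delta)m-c.
\end{equation}
For (1), take $\theta=0$ and write $G$ as a quotient of a direct sum of copies of some $A^{-t}$.

In (2) the inclusions $\bb B_\pm^{\num}(E)\subseteq\bb B_\pm^{\ext}(E)$ follow from Lemma \ref{lem:easy}.(3). The reverse inclusion for the augmented loci is (1) with $G=A^{-1}$. If $\mu(E;x)\geq0$ and $q\geq1$, then \eqref{eq:inclusion} with $\theta=-1/q$ shows that $x\notin\Bs^{\ext}(S^{mq}E\otimes A^m)$ for $m\gg0$. This settles the diminished loci.

For (3), choose integers $m\geq1$ and $t$ with $\theta m<t\leq(\theta+\delta)m-c$. By Lemma \ref{lem:easy}.(3) the inclusion \eqref{eq:inclusion} is then an equality. Also $\bb B_-^{\num}(E)=\bigcup_{q\geq1}B_{-1/q}$.

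In (4) every term of the sequence is at most $\mu(E;x)$ by Lemma \ref{lem:easy}.(3). By \eqref{eq:inclusion} its lower limit is at least $\theta$ for every $\theta<\mu(E;x)$.
\end{proof}

\noindent Parts (1) and (2), with Lemma \ref{lem:easy}.(3), prove Theorem \ref{thm:A}.

\begin{remark}
For a vector bundle $E$ of rank $r$, part (1) also holds with $E^{\otimes m}$ in place of $S^mE$. (We have $\mu(E^{\oplus r};x)=\mu(E;x)$. The bundle $E^{\otimes m}$ is a direct sum of Schur functors of $E$, and by Cauchy's formula each is a summand of $S^m(E^{\oplus r})$. Compare \cite[\S2.2]{FR}.)
\end{remark}

The next result characterizes $\bb B_+^{\num}$ without reference to curves.

\begin{corollary}\label{cor:universal}
Consider the rules $\bb L$ that assign a subset of $X$ to each isomorphism class of coherent sheaves, and that satisfy
\begin{enumerate}
\item $\bb L(E\otimes A)\subseteq\Bs(E)$;
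\item $\bb L(E)\subseteq\bb L(S^mE)$ for all $m\geq1$;
\item $\bb L(E)\subseteq\bb L(E')\cup\bb L(E'')$ for every exact sequence $0\to E'\to E\to E''\to0$.
\end{enumerate}
Then $\bb B_+^{\num}$ is the largest such rule.
\end{corollary}
\begin{proof}
It is such a rule by Lemma \ref{lem:easy}. If $x\notin\bb B_+^{\num}(E)$, then by Corollary \ref{cor:loci} some $S^mE$ is an iterated extension of sheaves $F_i\otimes A$ with $x\notin\Bs(F_i)$. The three properties give $x\notin\bb L(E)$.
\end{proof}

\subsection{Almost nef bundles}

\begin{remark}\label{rmk:onepoint}
A vector bundle $E$ is almost nef if and only if $\bb B_-^{\num}(E)\neq X$. It is almost everywhere ample if and only if $\bb B_+^{\num}(E)\neq X$. Thus it is enough to test either property on the curves through one point. (The forward implications hold because $X$ is not a countable union of proper closed subsets. The converses follow from Corollary \ref{cor:loci}.(3). For the second, apply it to $B_\varepsilon$ with $0<\varepsilon<\mu(E;x)$.)
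\end{remark}

\begin{lemma}\label{lem:flag}
Let $F$ be a vector bundle with $\Bs^{\ext}(F)\neq X$. There exists a projective birational morphism $f:X'\to X$ such that $f^*F$ is an iterated extension of effective line bundles.
\end{lemma}
\begin{proof}
Start from a filtration with generically generated pieces, and refine it by adding one section at a time. We obtain a filtration $F_\bullet$ in which each piece is torsion, or has rank one and is generically generated by one section. At the generic point this is a full flag, so it defines a rational section of the flag bundle of $F$. Let $X'$ be the closure of its image, and let $0=G_0\subset G_1\subset\cdots\subset G_r=f^*F$ be the tautological flag of subbundles.

Given $l$, choose $i$ such that $F_{i-1}$ has rank $l-1$ and $F_i$ has rank $l$. Since the quotients $f^*F/G_j$ are torsion free, $f^*F_{i-1}$ maps to $G_{l-1}$ and $f^*F_i$ maps to $G_l$. The induced map $f^*(F_i/F_{i-1})\to G_l/G_{l-1}$ is generically an isomorphism. It produces a nonzero section of $G_l/G_{l-1}$.
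\end{proof}

\begin{corollary}\label{cor:splitting}
Theorem \ref{thm:B} holds.
\end{corollary}
\begin{proof}
For the forward implications, use Remark \ref{rmk:onepoint} and Corollary \ref{cor:loci}, and apply Lemma \ref{lem:flag} to $S^mE\otimes A^{-1}$ and to $S^{mq}E\otimes A^m$ respectively. The tensor product of an effective line bundle with $f^*A$ is big.

Conversely, suppose that $f^*S^mE$ is an iterated extension of big line bundles $L_i$. Choose $a\geq1$ such that every $L_i^a\otimes f^*A^{-1}$ has a nonzero section. Let $x$ be a point over a neighborhood of which $f$ is an isomorphism and none of these sections vanishes. Every $\nu:C\to X$ through $x$ lifts to $X'$, and $\deg L_i|_C\geq\frac1a\deg\nu^*A$. A line bundle that receives a nonzero map from $\nu^*S^mE$ receives one from some $L_i|_C$. Hence $\mu(E;x)\geq\frac1{am}$.

In (2) the same argument gives $\mu(E;x)\geq-1/q$ on a dense open set depending on $q$. Thus $\mu(E;x)\geq0$ at a very general point. Conclude by Remark \ref{rmk:onepoint}.
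\end{proof}

\section{Extensions by ample bundles}

\subsection{Logarithmic cotangent bundles}
Fix $n\geq2$ and put $k\coloneqq\binom{n+2}2$. Choose general linear forms $\ell_1,\ldots,\ell_k$ on $\bb P^n$, with zero loci $D_i$, and put $D=\sum D_i$. We only need that any $n+1$ of the forms are independent, that all their coefficients are nonzero, and that no quadric in the dual projective space contains all the points $[\ell_i]$. Put
\[V\coloneqq\Bigl\{c\in\bb C^k\ \Big|\ \sum c_i=0\Bigr\}\quad\text{and}\quad W\coloneqq\Bigl\{w\in\bb C^k\ \Big|\ \sum w_i\ell_i=0\Bigr\}.\]
By \cite[\S3]{DK}, the bundle $\Omega\coloneqq\Omega^1_{\bb P^n}(\log D)$ sits in an exact sequence of vector bundles
\begin{equation}\label{eq:steiner}
0\to W\otimes\cal O(-1)\to V\otimes\cal O\to\Omega\to0,
\end{equation}
with maps $w\mapsto(w_i\ell_i)_i$ and $c\mapsto\sum c_i\,d\ell_i/\ell_i$. The next lemma is contained in \cite{DR}. We include a short proof.

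\begin{lemma}\label{lem:log}
We have $\bb B_+(\Omega)\subseteq D$. In particular $\Omega$ is V-big.
\end{lemma}
\begin{proof}
The sequence \eqref{eq:steiner} embeds $\bb P(\Omega)$ in $\bb P^n\times\bb P(V)$, and $\xi$ is the pullback of the hyperplane class by the second projection $\psi$. By \cite[Theorem 1.2]{FR}, applied over the normalization of the image, $\bb B_+(\xi)$ is the union of the curves contracted by $\psi$. By \cite[\S3]{BKKMSU} we have $\bb B_+(\Omega)=\pi(\bb B_+(\xi))$. It is enough to show that the contracted curves lie over $D$.

A point of $\bb P(V)$ is represented by a vector $y\in\bb C^k$ whose entries are not all equal. The fiber of $\psi$ over it consists of the points $[x]\in\bb P^n$ such that $(y_i\ell_i(x))_i$ is orthogonal to $W$. Equivalently, there exists $v\in\bb C^{n+1}$ with $y_i\ell_i(x)=\ell_i(v)$ for all $i$.

Suppose that the fiber contains distinct points $[x]\notin D$ and $[x']$, with corresponding vectors $v$ and $v'$. Then $\ell_i(v)\ell_i(x')=\ell_i(v')\ell_i(x)$ for all $i$. No quadric contains all the $[\ell_i]$, so $v\cdot x'=v'\cdot x$ in $\Sym^2\bb C^{n+1}$. By unique factorization $v=\lambda x$ for some $\lambda\in\bb C$. Since no $\ell_i(x)$ is zero, all the $y_i$ equal $\lambda$. This is a contradiction.
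\end{proof}

\subsection{The extension}\label{sec:construction}
By Lemma \ref{lem:log} there exists $p\geq1$ such that $S^p\Omega\otimes\cal O(-1)$ is generically generated. Choose any integer $d>p(k-1)$. Let $\phi:\bb P^n\to\bb P^n$ raise the coordinates to the $d$-th power, and put $G\coloneqq\phi^*\Omega$.

Put $U\coloneqq H^0(\bb P^n,\cal O(d+k))$, and define the bundle $M$ by
\[0\to M\to U\otimes\cal O\to\cal O(d+k)\to0.\]
This sequence gives $H^i(M(1-i))=0$ for all $i\geq1$. By Castelnuovo--Mumford regularity, $M(1)$ is globally generated. Dualizing and twisting gives an inclusion $\cal O(-d)\to U^\vee\otimes\cal O(k)$ with cokernel $M^\vee(k)$. We combine it with the pullback of \eqref{eq:steiner} and define
\[F\coloneqq\operatorname{coker}\Bigl(W\otimes\cal O(-d)\to(V\otimes\cal O)\oplus\bigl(W\otimes U^\vee\otimes\cal O(k)\bigr)\Bigr).\]
Both components of this map are inclusions of subbundles. Thus $F$ is a vector bundle, and we have exact sequences
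\begin{gather}
0\to W\otimes U^\vee\otimes\cal O(k)\to F\to G\to0,\label{eq:first}\\
0\to V\otimes\cal O\to F\to W\otimes M^\vee(k)\to0.\label{eq:second}
\end{gather}
Twisting \eqref{eq:first} by $\cal O(1-k)$ gives our extension
\begin{equation}\label{eq:E}
0\to E'\to E\to E''\to0.
\end{equation}
Here $E'$ is a direct sum of copies of $\cal O(1)$. The bundle $E''=G(1-k)$ is V-big. Indeed $S^pG\otimes\cal O(-d)$ is generically generated and $d\geq p(k-1)+1$, so $S^pE''\otimes\cal O(-1)$ is generically generated.

On the other hand, the dual of \eqref{eq:second} shows that $F^\vee(k+1)$ is an extension of $V^\vee\otimes\cal O(k+1)$ by $W^\vee\otimes M(1)$. Therefore
\begin{equation}\label{eq:dualnef}
F^\vee(k+1)\ \text{is nef}.
\end{equation}
The twist in \eqref{eq:dualnef} does not depend on $d$. This is what forces sections to vanish.

\begin{proposition}\label{prop:vanishing}
For every $m\geq1$, the following map is zero:
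\[H^0\bigl(\bb P^n,S^{km}E\otimes\cal O(m)\bigr)\to H^0\bigl(\bb P^n,S^{km}E''\otimes\cal O(m)\bigr).\]
\end{proposition}
\begin{proof}
Put $b\coloneqq m(k^2-k-1)>0$, so that $S^{km}E\otimes\cal O(m)=S^{km}F\otimes\cal O(-b)$. View a nonzero section $s$ of this bundle as a section of $\cal O_{\bb P(F)}(km)\otimes\pi^*\cal O(-b)$. We must show that it vanishes on $\bb P(G)\subset\bb P(F)$.
\smallskip

\noindent\textit{Multiplicity along the residue sections.}
The divisor $\Gamma_i\coloneqq\phi^*D_i$ is a smooth connected Fermat hypersurface. The residue $\Omega|_{D_i}\to\cal O_{D_i}$ induces surjections $F|_{\Gamma_i}\to G|_{\Gamma_i}\to\cal O_{\Gamma_i}$. Let $K_i$ be the kernel of the composition, and let $\Sigma_i\subset\bb P(G)$ be the corresponding copy of $\Gamma_i$. The line bundle $\cal O_{\bb P(F)}(1)$ is trivial on $\Sigma_i$. Hence the normal bundle $N_i$ of $\Sigma_i$ in $\bb P(F)$ is an extension
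\[0\to K_i^\vee\to N_i\to\cal O_{\Gamma_i}(d)\to0.\]
Since $K_i^\vee$ is a quotient of $F^\vee|_{\Gamma_i}$, it follows from \eqref{eq:dualnef} that $N_i(k+1)$ is nef.

Let $e_i$ be the multiplicity of $s$ along $\Sigma_i$. The leading term of $s$ is a nonzero section of $S^{e_i}N_i^\vee\otimes\cal O_{\Gamma_i}(-b)$. In characteristic zero this is a nonzero map
\[S^{e_i}\bigl(N_i(k+1)\bigr)\to\cal O_{\Gamma_i}\bigl(e_i(k+1)-b\bigr).\]
The source is nef and $\dim\Gamma_i\geq1$. Restricting to a curve on which the map is nonzero, we find $e_i(k+1)\geq b$. Since $k^2-k-1>(k+1)(k-2)$, we obtain
\begin{equation}\label{eq:mult}
e_i>m(k-2).
\end{equation}

\noindent\textit{Restriction to lifts of lines.}
Let $\Lambda\subset\bb P^n$ be a general line. Then $C\coloneqq\phi^{-1}\Lambda$ is a smooth connected curve of degree $d^n$ over $\Lambda$, and it is unramified over the $k$ distinct points of $\Lambda\cap D$. The surjection
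\[\Omega|_\Lambda\to\Omega^1_\Lambda\bigl(\log(\Lambda\cap D)\bigr)\simeq\cal O_\Lambda(k-2)\]
defines a lift $\widetilde C\subset\bb P(G)$ of $C$, on which $\cal O_{\bb P(F)}(1)$ has degree $(k-2)d^n$. This surjection commutes with residues. Thus $\widetilde C$ meets $\Sigma_i$ over each of the $d^n$ points of $C\cap\Gamma_i$.

If $s|_{\widetilde C}$ were nonzero, then by \eqref{eq:mult} it would have more than $kd^n\cdot m(k-2)$ zeros, counted with multiplicity. But it is a section of a line bundle of degree $km(k-2)d^n-b\deg C$. Hence $s|_{\widetilde C}=0$.

Over $\bb P^n\setminus D$ a point of $\bb P(\Omega)$ is a tangent direction, and a general tangent direction belongs to a general line. Therefore the curves $\widetilde C$ cover a dense subset of $\bb P(G)$, and $s$ vanishes on $\bb P(G)$.
\end{proof}

\subsection{Pullbacks and Kodaira's lemma}

\begin{lemma}\label{lem:norm}
Let $g:Z\to\bb P^n$ be a generically finite surjective morphism from a projective variety, and let $m\geq1$. Every section of $g^*(S^{km}E\otimes\cal O(m))$ maps to zero in $g^*(S^{km}E''\otimes\cal O(m))$.
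\end{lemma}
\begin{proof}
Let $s$ be such a section and put $e\coloneqq\deg g$. Let $T\subset\bb P^n$ be an affine open set on which $E$ and $\cal O(1)$ are trivial. Over $T$, the section $s$ is a homogeneous polynomial in a basis of $E$, with coefficients in $\cal O(g^{-1}T)$. These coefficients are integral over $\cal O(T)$ because $g$ is proper.

Take the product of the $e$ conjugates of this polynomial over the function field of $\bb P^n$. Its coefficients are rational functions that are integral over $\cal O(T)$, so they are regular on $T$. The products glue to a section of $S^{kme}E\otimes\cal O(me)$. Its image in $S^{kme}E''\otimes\cal O(me)$ is the product of the conjugates of the image of $s$, and it is zero by Proposition \ref{prop:vanishing}. A polynomial ring over a field is a domain, so the image of $s$ is zero.
\end{proof}

\begin{corollary}\label{cor:extension}
Let $g:X\to\bb P^n$ be a finite surjective morphism from a projective variety. Then $g^*E'$ is ample and $g^*E''$ is V-big, but $g^*E$ is not V-psef.
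\end{corollary}
\begin{proof}
The line bundle $H\coloneqq g^*\cal O(1)$ is ample, $g^*E'$ is a direct sum of copies of $H$, and $S^pg^*E''\otimes H^{-1}$ is generically generated. By Lemma \ref{lem:norm} we have $\Bs(S^{km}g^*E\otimes H^m)=X$ for every $m\geq1$. Taking $q=k$ in \eqref{eq:B} gives $\bb B_-(g^*E)=X$.
\end{proof}

\begin{remark}
Dividing $g^*E$ by one summand of $g^*E'$ at a time, we pass from a bundle that is not V-big to one that is. Thus already an extension of a V-big bundle by an ample \emph{line} bundle can fail to be V-big.
\end{remark}

\begin{corollary}\label{cor:kodaira}
Let $g:Z\to\bb P^n$ be a surjective morphism from a projective variety, and let $N$ be a vector bundle on $Z$.
\begin{enumerate}
\item If $N$ is nef, then $\Hom(N,g^*E'')=0$.
\item If $N$ is ample, then $\Hom(N,g^*\Omega)=0$.
\end{enumerate}
\end{corollary}

\noindent Note that $\Omega$ is both V-big and globally generated.

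\begin{proof}
(1) Suppose that $u:N\to g^*E''$ is nonzero. After cutting $Z$ by general very ample divisors, we may assume that $g$ is generically finite. Pulling back the extension along $u$ gives an exact sequence $0\to g^*E'\to N'\to N\to0$ and a map $N'\to g^*E$ that lifts $u$. The bundle $N'$ is nef.

Since $g^*\cal O(1)$ is big, there exist $c\geq1$, an ample line bundle $H$ on $Z$, and a nonzero map $H\to g^*\cal O(c)$. The bundle $S^{kc}N'\otimes H$ is ample, so $S^{kcm}N'\otimes H^m$ is globally generated for $m\gg0$. The composition
\[S^{kcm}N'\otimes H^m\to g^*\bigl(S^{kcm}E\otimes\cal O(cm)\bigr)\to g^*\bigl(S^{kcm}E''\otimes\cal O(cm)\bigr)\]
is nonzero at the generic point. This contradicts Lemma \ref{lem:norm}.

(2) In \S\ref{sec:construction} choose $d$ so large that $N\langle-\frac{k-1}dg^*\cal O(1)\rangle$ is nef. Let $Z'$ be a component of the fiber product of $g$ and $\phi$ that dominates $Z$, with its reduced structure. The projections $h:Z'\to Z$ and $g':Z'\to\bb P^n$ are surjective, and $g\circ h=\phi\circ g'$. The bundle $h^*N\otimes g'^*\cal O(1-k)$ is nef. A nonzero map $N\to g^*\Omega$ would give a nonzero map from it to $g'^*E''$, contradicting (1).
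\end{proof}

\noindent Every projective variety of dimension $n$ has a finite surjective morphism to $\bb P^n$. Pulling back \eqref{eq:E} and applying Corollaries \ref{cor:extension} and \ref{cor:kodaira}.(1) proves Theorem \ref{thm:C}.

\begin{remark}\label{rmk:powers}
No pullback of $E''$ by a surjective morphism contains a big line bundle. In particular symmetric powers are necessary in Theorem \ref{thm:B}.(1). (Extracting a root of a section of some power, we find a finite cover on which a given big line bundle has a nonzero section. Apply Corollary \ref{cor:kodaira}.(1) with $N$ trivial.)
\end{remark}

\section{Three notions of bigness}

Let $X$ be a normal projective variety. A line bundle is big if it is ample up to an effective divisor, if its powers have enough sections, or if it is uniformly positive on general curves. For a vector bundle $E$ these descriptions become the following conditions:
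\begin{enumerate}
\item[(a)] There exist a generically finite surjective morphism $g:Z\to X$ from a normal projective variety, an ample bundle $N$ on $Z$, and a generically surjective map $N\to g^*E$.
\item[(b)] $E$ is V-big.
\item[(c)] $E$ is almost everywhere ample.
\end{enumerate}
Condition (a) implies (b), because V-bigness descends along such morphisms \cite[Theorem 1.2]{FR}. Condition (b) implies (c) by Lemma \ref{lem:easy}. Theorem \ref{thm:C} shows that both implications are strict whenever $\dim X\geq2$. Its quotient $E''$ satisfies (b) but not (a), and its middle term $E$ satisfies (c) but not (b).

By Theorem \ref{thm:B}, condition (c) is what we obtain from (b) by allowing extensions, birational modifications, and passage from $S^mE$ to $E$. It is natural to ask whether extensions also detect (a).

\begin{question}
Let $E$ be V-big. Assume that for every finite surjective morphism $g:Z\to X$, every extension of $g^*E$ by an ample bundle is V-big. Does $E$ satisfy (a)?
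\end{question}

\end{document}
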